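\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[lemma]{Remark}

\def\O{{\mathcal O}}
\def\C{{\mathcal C}}
\def\P{{\mathcal P}}
\def\RR{{\mathbb R}}
\def\QQ{{\mathbb Q}}
\def\CC{{\mathbb C}}
\def\eps{\varepsilon}
\def\Num{\operatorname{Num}}
\def\Hom{\operatorname{Hom}}
\def\Stab{\operatorname{Stab}^{\dagger}}
\def\rk{\operatorname{rk}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A sharp weak Brill-Noether theorem for Enriques surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology of the general stable sheaf of rank $r\geq 2$ and Mukai vector $v$ on any complex Enriques surface, provided that $v^2>\max\{r(r-2),4\}$. In this range the weak Brill-Noether property can fail only because of effective divisors of self-intersection $-2$, and the bound is optimal in every rank. For Euler characteristic zero and a generic polarization we give a necessary and sufficient numerical condition as soon as $v^2>4$.
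\end{abstract}

\maketitle

\section{Introduction}

\noindent The Brill-Noether theory of a moduli space of sheaves begins with the cohomology of its general member. On a curve this is given by Riemann-Roch. On a surface the general stable sheaf may have two nonzero cohomology groups, and the \emph{weak Brill-Noether problem} asks when it has at most one. The answer governs the existence of theta divisors and of Ulrich bundles; see the survey \cite{chn}.

\noindent The problem was solved for the plane by G\"ottsche and Hirschowitz \cite{gh}, and studied on other rational surfaces by Coskun and Huizenga \cite{ch}, who formulate it for Euler characteristic zero. Coskun, Nuer and Yoshioka treated K3 surfaces of Picard rank one \cite{cny1} and abelian surfaces \cite{cny2}. In \cite[\S1]{cny1} they pose it for other surfaces, among them Enriques surfaces. There the rank one case is due to Knutsen and Lopez \cite{kl}: if $L>0$ and $L^2>0$, then $H^1(L)\neq0$ precisely when $L.\Delta\leq-2$ for some $\Delta>0$ with $\Delta^2=-2$. In higher rank, apart from asymptotic statements, we know only of results on particular families. These include Ulrich bundles \cite{bn,ca} and the restrictions of homogeneous bundles to Reye congruences studied by Fatighenti, Papallo and Tufo \cite{fpt}.

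\noindent In this paper we solve the problem on every Enriques surface, for every polarization and every irreducible component of the moduli space, under a lower bound on its dimension that depends only on the rank. We work over $\CC$, with the following conventions.

\begin{defn}
Let $X$ be an Enriques surface. The {\bf Mukai vector} of a sheaf or complex $E$ is $v(E)=(r,c,s)$, where $r=\rk E$, $c=c_1(E)\in\Num(X)$ and $s=2\chi(E)-r$. We set $\chi(v)=(r+s)/2$ and
\[ \la (r,c,s),(r',c',s')\ra=c.c'-\tfrac12(rs'+r's), \]
so that $\la v(E),v(E')\ra=-\chi(E,E')$ and $v(E)^2=2rc_2(E)-(r-1)c^2-r^2$. For an ample divisor $H$, we write $M_H(v)$ for the moduli space of Gieseker $H$-stable sheaves with Mukai vector $v$. Its expected dimension is $v^2+1$.
\end{defn}

\begin{thmA}
Let $X$ be an Enriques surface, $H$ an ample divisor and $v=(r,c,s)$ a Mukai vector with
\begin{equation}\tag{$*$}
r\geq2\quad\text{and}\quad v^2>\max\{r(r-2),4\}.
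\end{equation}
Let $E$ be general in an irreducible component of $M_H(v)$. Then $E$ is a $\mu_H$-stable vector bundle, and:
\begin{itemize}
\item[(i)] $h^0(E)=\max\bigl(\{0\}\cup\{\chi(E(-D)) : D\geq0,\ (c-rD).H>0\}\bigr)$;
\item[(ii)] if $c^2\geq0$ and $c.H\geq0$, then $H^1(E)=0$ if and only if $\chi(E)\geq0$ and $c.\Delta\geq-r$ for every divisor $\Delta>0$ with $\Delta^2=-2$;
\item[(iii)] if $c$ is nef, or if $X$ contains no smooth rational curve, then $E$ has at most one nonzero cohomology group.
\end{itemize}
\end{thmA}

\noindent As $E^\vee(K_X)$ is again general, (i) also gives $h^2(E)$, and hence $h^1(E)$. In each rank, condition $(*)$ excludes only finitely many Mukai vectors of stable sheaves up to twists by line bundles. It cannot be weakened in any rank (Remark \ref{sharp}). An application to Ulrich bundles is given in Corollary \ref{ulrich}.

\noindent When $\chi(v)=0$ the dependence of the bound on $r$ can be removed, at the price of a longer list of obstructions. Let $\pi:\widetilde X\to X$ be the K3 cover.

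\begin{defn}
A Mukai vector $w$ is {\bf exceptional} if $w^2=-1$. It is {\bf spherical} if $w^2=-2$ and $w=\pi_*\widetilde w$ for a Mukai vector $\widetilde w$ on $\widetilde X$ with $\widetilde w^2=-2$. For primitive $w=(r',c',s')$ we set $\ell(w)=\gcd(r',c',s')\in\{1,2\}$. We call $w$ an {\bf obstruction} for $v$ if either $w$ is exceptional or spherical and $\la v,w\ra<0$, or $w^2=0$, $\la v,w\ra=1$ and $\ell(w)=2$.
\end{defn}

\begin{thmB}
Let $v=(r,c,s)$ satisfy $r>0$, $\chi(v)=0$ and $v^2>4$. Let $H$ be an ample divisor with $c.H>0$, generic in the sense that it avoids a locally finite union of hyperplanes depending on $v$. If there is an obstruction $w=(r',c',s')$ for $v$ such that
\[ c'.H>0\quad\text{and}\quad r'-r\,\frac{c'.H}{c.H}=t\,\chi(w)\quad\text{for some } 0<t<1, \]
then $h^0(E)=h^1(E)>0$ for every $E\in M_H(v)$. Otherwise the general member of every irreducible component of $M_H(v)$ has no cohomology.
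\end{thmB}

\noindent The use of Bridgeland wall-crossing for this problem follows \cite{cny1}, and we depend on the study of walls by Bayer and Macr\`i \cite{bm} and by Nuer and Yoshioka \cite{ny}. In Theorem A, walls that destabilize the general sheaf can occur. We avoid them by a descent on the degree, which alternates elementary modifications along $(-2)$-curves with twists by half-fibres. The first operation is a higher rank form of the removal of base curves in \cite{kl}.

\section{Proof of the Theorems}

\noindent We write $\C\subset\Num(X)_\RR$ for the open positive cone containing the ample classes, and $\nu=c/r$. The rank of a Mukai vector $w$ is congruent to $w^2$ modulo $2$. If $\ell(u)=2$ and $w$ has even rank, then $\la u,w\ra$ is even. If $(0,D,s')$ is spherical, then $D$ or $-D$ is the class of a nonzero effective divisor, by Riemann-Roch on $\widetilde X$.

\noindent We need three groups of facts about the distinguished component $\Stab(X)$ of the space of stability conditions. They are collected in \cite[\S\S3--4]{ny} and rest on \cite{br,nu,yo}.

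\smallskip
\noindent (F1) The central charges lie in a component $\P^+$ of the set of $Z=\la\Omega,\cdot\,\ra$ such that $\Re\Omega$ and $\Im\Omega$ span a positive plane. Thus $\ker Z$ is negative definite. The map $\sigma\mapsto Z_\sigma$ is a covering of the set of those $Z\in\P^+$ that vanish on no exceptional or spherical class. Every $\sigma$ is invariant under $\otimes K_X$, and the walls for a given class are locally finite. The class of a stable object is exceptional, spherical or of nonnegative square. (A stable object of square $-2$ is invariant under $\otimes K_X$, so it is the push-forward of a spherical object.) As $Z$ varies in a compact subset of $\P^+$, only finitely many $w$ with $w^2\geq-2$ have $|Z(w)|$ below a given bound.

\smallskip
\noindent (F2) For $\beta\in\Num(X)_\RR$, $H$ ample and $\alpha>1$ there is $\sigma_{\beta,H,\alpha}\in\Stab(X)$, depending continuously on these data, with
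\[ Z_{\beta,H,\alpha}(r,c,s)=\tfrac12\bigl(\alpha r-s+2c.\beta-r\beta^2\bigr)+i\,(c-r\beta).H. \]
Its heart is generated by the torsion sheaves, the $\mu_H$-semistable sheaves of slope $>\beta.H$, and the shifts $G[1]$ of those of slope $\leq\beta.H$. If $\beta$ is a multiple of $H$ and $\beta.H<\nu.H$, the sheaves in $M_H(v)$ are $\sigma_{\beta,H,\alpha}$-stable for $\alpha\gg0$. The sheaves $\O_X$ and $K_X$ are $\sigma_{0,H,\alpha}$-stable of phase $0$.

\smallskip
\noindent (F3) Let $w$ be primitive, $m\geq1$ and $\sigma$ generic. The stack of $\sigma$-semistable objects of class $mw$ is nonempty if and only if $w$ is exceptional, spherical or of nonnegative square. Its dimension $d(mw)$ satisfies
\[ d(mw)=m^2w^2\ \text{ if } w^2>0,\quad 2d(mw)\leq m\ell(w)\ \text{ if } w^2=0,\quad 2d(mw)\leq m^2w^2\ \text{ if } w^2<0. \]
If $\sigma_0$ lies on a wall and $\sigma$ is generic and close to $\sigma_0$, the $\sigma_0$-semistable objects whose Harder-Narasimhan factors for $\sigma$ have classes $v_1,\dots,v_n$ form a stack of dimension $\sum d(v_i)+\sum_{i<j}\la v_i,v_j\ra$.

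\smallskip
\noindent Fix $v$ with $r>0$ and $v^2>4$. If $Z\in\P^+$ and $Z(w)=\lambda Z(v)$ with $\lambda$ real, then $(w-\lambda v)^2\leq0$, that is,
\begin{equation}\label{ker}
\lambda^2v^2\leq 2\lambda\la v,w\ra-w^2.
\end{equation}
For an obstruction this forces $\lambda<1$. Hence, by the finiteness in (F1), the set
\[ U(v)=\{\sigma\in\Stab(X) : Z_\sigma(w)\notin\RR_{\geq0}Z_\sigma(v)\text{ for every obstruction } w\} \]
is open. Note that $Z_\sigma$ never vanishes on an obstruction. Our first lemma is part of the classification of walls in \cite{ny}. We include the dimension count, since we need the statement for each irreducible component.

\begin{lemma}\label{cross}
Let $M$ be an irreducible component of $M_H(v)$ and $U$ a connected component of $U(v)$. If the general $E\in M$ is stable at one point of $U$, then the very general $E\in M$ is semistable at every point of $U$.
\end{lemma}

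\begin{proof}
Stability is open in $\sigma$, semistability is closed, and there are countably many chambers. So it suffices to cross one wall at a general point $\sigma_0\in U$, from $\sigma_+$ to $\sigma_-$. The classes $w$ with $Z_{\sigma_0}(w)\in\RR Z_{\sigma_0}(v)$ form a lattice of signature $(1,1)$.

Suppose that the general $E\in M$ is $\sigma_+$-stable but not $\sigma_-$-stable. It is not strictly $\sigma_-$-semistable, because its Jordan-H\"older factors would have classes proportional to $v$, contradicting $\sigma_+$-stability. Let $v_1,\dots,v_n$, with $n\geq2$, be the classes of its Harder-Narasimhan factors. They are pairwise nonproportional, and $Z_{\sigma_0}(v_i)=\lambda_iZ_{\sigma_0}(v)$ with $0<\lambda_i<1$. As a stack, $M$ has dimension at least $v^2$. So (F3) gives
\begin{equation}\label{count}
\sum_i\la v,v_i\ra=v^2\leq\sum_i\bigl(2d(v_i)-v_i^2\bigr).
\end{equation}
We compare the two sides term by term, using $\sigma_0\in U(v)$. If $v_i^2<0$, then $2d(v_i)-v_i^2\leq0\leq\la v,v_i\ra$. If $v_i^2\geq0$, then $\la v,v_i\ra>0$ by \eqref{ker}. For $v_i=mu$ with $u$ primitive and isotropic, it follows that $\la v,u\ra\geq\ell(u)$, so $2d(v_i)\leq\la v,v_i\ra$. If $v_i^2>0$, then $v_i^2\leq\la v,v_i\ra^2/v^2\leq\la v,v_i\ra$, and one of these inequalities is strict as $v_i\neq v$.

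Hence \eqref{count} forces each $v_i$ to be a multiple either of an exceptional or spherical $w$ with $\la v,w\ra=0$, or of a primitive isotropic $u$ with $\la v,u\ra=\ell(u)$. The second kind must occur. If the first occurs too, writing $u$ in the orthogonal basis $v,w$ gives $v^2=\ell(u)^2|w^2|/\la u,w\ra^2$. If it does not, then $v=m_1u_1+m_2u_2$ and $v^2=2\ell(u_1)\ell(u_2)/\la u_1,u_2\ra$. In both cases the parity remarks above yield $v^2\leq4$, a contradiction.
\end{proof}

\noindent Cohomology is detected near the locus where the central charge of $\O_X$ vanishes, as in \cite{ba,fe,cny1}.

\begin{lemma}\label{hole}
Assume that $c.H>0$ and that no obstruction $w$ satisfies $Z_{0,H,\alpha}(w)\in\RR_{>0}Z_{0,H,\alpha}(v)$ with $\alpha\geq1$. Then the general member $E$ of each component of $M_H(v)$ has $H^1(E)=0$ if $\chi(v)\geq0$, and $H^0(E)=0$ if $\chi(v)\leq0$.
\end{lemma}

\begin{proof}
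For $z\in\CC$ put $Z_z=Z_{0,H,1}+z\rk$. Then $Z_z(\O_X)=z$, and $Z_z=Z_{0,H,1+2z}$ for real $z$. The classes in $\ker Z_0$ are the $(\rho,D,\rho)$ with $D.H=0$. Among them only $\pm v(\O_X)$ are exceptional or spherical. By the hypothesis and the finiteness in (F1), there is $\eps>0$ such that for $|z|=\eps$ we have $Z_z\in\P^+$, $\Im Z_z(v)>0$, and:
\begin{itemize}
\item[(a)] no obstruction $w\neq\pm v(\O_X)$ has $Z_z(w)\in\RR_{\geq0}Z_z(v)$;
\item[(b)] $|Z_z(w)|>\eps$ for every $w\neq0,\pm v(\O_X)$ that is exceptional, spherical or of nonnegative square.
\end{itemize}
Lift the path $z=\eps e^{i\pi\theta}$, $-1\leq\theta\leq1$, to a path $\sigma^\theta$ in $\Stab(X)$ with $\sigma^0=\sigma_{0,H,1+2\eps}$. By (b), $\O_X$ and $K_X$ cannot become strictly semistable along it. So they are $\sigma^\theta$-stable of phase $\theta$.

Let $\chi(v)\geq0$. Then $-v(\O_X)$ is not an obstruction, so $\sigma^\theta\in U(v)$ for $\theta\leq0$ by (a). Also $\sigma_{0,H,\alpha}\in U(v)$ for all $\alpha>1$. By Lemma \ref{cross}, the very general $E$ is $\sigma^\theta$-semistable for $\theta\leq0$, and its phase stays in $(0,1)$. At $\theta=-1$ the object $K_X[1]$ has phase $0$. Thus $H^1(E)^\vee=\Hom(E,K_X[1])=0$.

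If $\chi(v)\leq0$, the same argument applies for $\theta\geq0$, and at $\theta=1$ it gives $\Hom(\O_X,E)=0$. We conclude by semicontinuity.
\end{proof}

\noindent From now until the end of the proof of Theorem A we assume $(*)$. By parity, $v^2\geq(r-1)^2+1$. For $E$ of class $v$ and any divisor $D$, Riemann-Roch gives
\begin{equation}\label{rr}
2r\,\chi(E(-D))=(c-rD)^2+r^2-v^2,
\end{equation}
and therefore
\begin{equation}\label{pos}
\chi(E(-D))>0\ \Longrightarrow\ (c-rD)^2>0.
\end{equation}

\begin{lemma}\label{list}
Let $w=(\rho,D,s')$ be an obstruction with $Z_{\beta,H,\alpha}(w)=\lambda Z_{\beta,H,\alpha}(v)$, where $\alpha\geq1$ and $\lambda>0$. Put $x=D-\rho\beta-\lambda(c-r\beta)\in H^\perp$. Then $\alpha(\rho-\lambda r)^2\leq2$, $x^2\geq-2$, and one of the following holds:
\begin{itemize}
\item[(a)] $w=v(\O_X(D))$, $\chi(E(-D))>0$, $\lambda r<1$ and $x^2\geq-1$;
\item[(b)] $w$ is spherical and $\rho=0$;
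\item[(c)] $w$ is isotropic, $\rho=0$, and $D$ is nonzero, isotropic and divisible by $2$.
\end{itemize}
\end{lemma}

\begin{proof}
Computing $(w-\lambda v)^2$ in two ways gives
\begin{equation}\label{main}
\alpha(\rho-\lambda r)^2-x^2=-w^2+2\lambda\la v,w\ra-\lambda^2v^2.
\end{equation}
Here $x^2\leq0$. The right side is at most $2$, and at most $1$ if $w$ is exceptional.

Let $w$ be exceptional or spherical. Then $\la v,w\ra\leq-1$, so \eqref{main} implies
\[ (\rho-\lambda r)^2+(\lambda r-\lambda)^2+(\lambda+1)^2\leq1-w^2\leq3. \]
The three numbers being squared add up to $\rho+1$, and the last exceeds $1$. Hence $\rho<2$ by Cauchy-Schwarz. Moreover $(\rho-\lambda r)^2<-w^2$. By parity, $\rho=0$ if $w$ is spherical and $\rho=1$ if $w$ is exceptional. In the latter case $(\lambda r-\lambda)^2+(\lambda+1)^2\leq2$, which gives $\lambda r<1$ in the same way, and $\chi(E(-D))=-\la v,w\ra>0$.

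Let $w$ be isotropic. Then \eqref{main} gives $\lambda r\leq2r/v^2\leq6/5$ and $(\rho-\lambda r)^2\leq1/v^2\leq1/5$. As $\rho$ is even, $\rho=0$. Finally $D\neq0$, for otherwise $r$ would divide $\la v,w\ra=1$.
\end{proof}

\noindent We call a sheaf \emph{generic} if it is a very general member of an irreducible component of some $M_H(v)$, with $v$ satisfying $(*)$.

\begin{lemma}\label{stable}
A generic sheaf $E$ is locally free and $\mu_A$-stable for every ample divisor $A$. If $C$ is a $(-2)$-curve, then $E$ is also $\mu_P$-stable for $P=2A+(A.C)C$, and all the summands of $E|_C$ have degree $\lfloor\nu.C\rfloor$ or $\lceil\nu.C\rceil$.
\end{lemma}

\begin{proof}
Let $P$ denote either $A$ or $2A+(A.C)C$. In the second case $P$ is nef and $C$ is the only irreducible curve orthogonal to it. We then put $k=\lfloor\nu.C\rfloor$ and call $\beta$ admissible if $k<\beta.C<k+1$. In the first case every $\beta$ is admissible. We claim that, for admissible $\beta$, there is $\alpha_0$ such that
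\begin{equation}\label{lv}
E\text{ is }\sigma_{\beta,P+\eps A,\alpha}\text{-semistable for all }\alpha\geq\alpha_0\text{ and }0<\eps\leq1.
\end{equation}
Choose a multiple $\beta_0$ of $H$ with $\beta_0.H<\nu.H$. Let $(\beta_t,H_t)$ run along the segment from $(\beta_0,H)$ to $(\beta,P+A)$, and then through the points $(\beta,P+\eps A)$. By (F2) and Lemma \ref{cross}, it suffices to show that $\sigma_{\beta_t,H_t,\alpha}\in U(v)$ for large $\alpha$, uniformly in $t$. The component of $U(v)$ involved is then the same for all $\beta$ and $P$.

Suppose that $w=(\rho,D,s')$ is as in Lemma \ref{list} for $(\beta_t,H_t,\alpha)$, and put $\xi=rD-\rho c$. In all three cases $\xi$ or $-\xi$ is the class of a nonzero effective divisor; in case (a) this follows from \eqref{pos}. From $x.H_t=0$ we get, for large $\alpha$,
\[ |\xi.H_t|=r\,|\rho-\lambda r|\,|(\nu-\beta_t).H_t|\leq r\sqrt{2/\alpha}\;|(\nu-\beta_t).H_t|<1. \]
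This is impossible on the first segment. On the second it forces $\xi.P=0$, so that we are in case (b) with $D=\pm C$. Now $\Re Z(v)>0$ for large $\alpha$, hence $\Re Z(w)=\beta.D-\chi(w)>0$. On the other hand $\la v,w\ra=r(\nu.D-\chi(w))<0$. So an integer lies strictly between $\nu.C$ and $\beta.C$, contradicting admissibility. This proves \eqref{lv}.

Take $P=A$. Choosing $\beta.A\ll0$ and letting $\alpha\to\infty$, we see that $E$ is $\mu_A$-semistable. For $\beta.A>\nu.A$, the object $E[1]$ is semistable of phase less than $1$, so its subobject $E^{\vee\vee}/E$ is zero. Thus $E$ is locally free.

Now let $P$ be of either kind. Since $A$ was arbitrary, $E$ is $\mu_P$-semistable. Suppose that $G\subset E$ is a saturated subsheaf with $0<r_G<r$ and $\mu_P(G)=\mu_P(E)$. Write $v(G)=(r_G,r_G\nu_G,s_G)$ and
\[ g(\beta)=\frac{2\Re Z(G)}{r_G}-\frac{2\Re Z(E)}{r}=\frac sr-\frac{s_G}{r_G}+2(\nu_G-\nu).\beta. \]
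Let $\beta$ be admissible. If $\beta.P<\nu.P$, then $G$ is a subobject of $E$ in the heart for small $\eps$, and letting $\eps\to0$ in \eqref{lv} gives $g(\beta)\geq0$. If $\beta.P>\nu.P$, then $G[1]$ is a subobject of $E[1]$, and we get $g(\beta)\leq0$. But $g$ and admissibility are unchanged when a multiple of $P$ is added to $\beta$, and $P^2>0$. So $g$ vanishes on an open set, and $v(G)$ is proportional to $v$. This contradicts Gieseker stability. Hence $E$ is $\mu_P$-stable. In particular $E^\vee$ is generic.

Finally let $P=2A+(A.C)C$, and suppose that $E$ surjects onto $\O_C(j)$ with $j<k$. Take an admissible $\beta$ with $\beta.P<\nu.P$. The kernel contains $E(-C)$, so it lies in the heart for small $\eps$. Now
\[ Z_{\beta,P+\eps A,\alpha}(\O_C(j))=\beta.C-j-1+i\eps A.C \]
has fixed positive real part. Its phase tends to $0$ with $\eps$, while that of $E$ does not. This contradicts \eqref{lv}. So the summands of $E|_C$ have degree at least $\lfloor\nu.C\rfloor$. The same statement for $E^\vee$ gives the upper bound.
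\end{proof}

\noindent Thus being generic does not depend on the polarization, and it is preserved by duals and by twists with line bundles. For a $(-2)$-curve $C$ we write $\tau_C(D)=D+(D.C)C$.

\begin{lemma}\label{modif}
Let $E$ be generic and let $C$ be a $(-2)$-curve with $-r<c.C<0$. Then there is a generic $E'$ with $v(E')=(r,\tau_C(c),s)$ and $h^0(E')=h^0(E)$.
\end{lemma}

\begin{proof}
Put $m=-c.C$ and $S=\O_C(-1)$. By Lemma \ref{stable}, $E|_C\cong S^{\oplus m}\oplus\O_C^{\oplus(r-m)}$. Let $E'$ be the kernel of $E\to S^{\oplus m}$. It has the stated Mukai vector and the same cohomology as $E$. It agrees with $E$ away from $C$, so it is $\mu_P$-stable for $P=2A+(A.C)C$. The $A$-slopes of its subsheaves are bounded above, so it is also $\mu_{NP+A}$-stable for $N\gg0$.

Since $\mathbf{R}\!\Hom(E,S)=\CC^m$ is concentrated in degree $0$, the sheaf $E'$ is the image of $E$ under the inverse of the spherical twist in $S$ \cite{st}. An autoequivalence identifies deformation spaces. Hence $E\mapsto E'$ is a birational map onto an irreducible component of $M_{NP+A}(v(E'))$.
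\end{proof}

\noindent For a nonzero integral class $T\in\overline\C$, let $\phi(T)$ be the minimum of $T.F$ over the nonzero integral isotropic classes $F\in\overline\C$. Then $\phi(T)^2\leq T^2$ by \cite[Cor.~2.7.1]{cd}. It follows that
\begin{equation}\label{split}
T-F\in\overline\C\quad\text{for some nonzero integral isotropic }F\in\overline\C.
\end{equation}
Indeed, if $T^2=0$ take $F=T$. Otherwise take $F$ computing $\phi(T)$, and note that $2\phi(T)\leq T^2$ and $(T-F).F>0$.

\begin{lemma}\label{base}
Let $E$ be generic, with $c$ nef and nonzero and $\chi(E)\leq\phi(c)$. Then $h^0(E)=\max\{0,\chi(E)\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{stable} we may choose the polarization. Take $H=Nc+A$ with $A$ ample. The projection of $c$ to $H^\perp$ has square $(c^2A^2-(c.A)^2)/H^2$, which tends to $0$ as $N\to\infty$. So we may assume that
\[ |c.x|\leq\eta:=\frac1{c^2+2}\quad\text{for all real }x\in H^\perp\text{ with }x^2\geq-2. \]
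We have $H^2(E)=0$ by stability. By Lemma \ref{hole}, it remains to exclude the three cases of Lemma \ref{list} for $\beta=0$, where $D=\lambda c+x$.

In case (a) we have $D^2\geq-2\lambda\eta-1>-2$ and $D.H>0$. As $D^2$ is even, $D\in\overline\C$. Also $(c-rD).H=(1-\lambda r)c.H>0$, so $c-rD\in\C$ by \eqref{pos}. Choose $F$ as in \eqref{split} for $T=D$. Then $c-rF=(c-rD)+r(D-F)$ has square at least $(c-rD)^2$. By \eqref{rr},
\[ \chi(E)-c.F=\chi(E(-F))\geq\chi(E(-D))>0, \]
which contradicts $\chi(E)\leq\phi(c)$.

In cases (b) and (c) we have $s'=\lambda(s-\alpha r)$, and therefore
\begin{equation}\label{tors}
\la v,w\ra=c.D-r\chi(w)=c.x+\tfrac\lambda2\,(c^2+v^2+\alpha r^2).
\end{equation}
This is greater than $-1$, which excludes (b). In case (c), $c.D=\lambda c^2+c.x$ is an even integer greater than $-1$. It is nonzero, since $r$ does not divide $\la v,w\ra=1$. Hence $\lambda c^2\geq2-\eta$, and in particular $\lambda>\eta$. Now \eqref{tors} gives $1\geq-\eta+\frac12(2-\eta)+\frac92\lambda>1$, a contradiction.
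\end{proof}

\noindent Let $R$ be the set of effective classes in the orbit of the $(-2)$-curves under the group generated by the $\tau_C$. These are the classes of the positive real roots, so $\tau_C$ permutes $R\setminus\{C\}$ \cite[Lemma~3.7]{ka}. Adapting a term of \cite{kl}, we call $c$ \emph{$r$-quasi-nef} if $c.\Delta\geq-r$ for all $\Delta\in R$. Thus
\begin{equation}\label{refl}
\text{if $c$ is $r$-quasi-nef and $c.C<0$, then $\tau_C(c)$ is $r$-quasi-nef.}
\end{equation}

\begin{lemma}\label{half}
Let $c$ be nef with $c^2>0$. There is a half-fibre $F$ with $c.F=\phi(c)$. If $(c-rF)^2>0$, then $c-rF$ is $r$-quasi-nef.
\end{lemma}

\begin{proof}
Among the classes computing $\phi(c)$, choose $F$ of least degree with respect to an ample divisor. It is primitive. If $F.C<0$ for a $(-2)$-curve $C$, then $\tau_C(F)$ would contradict this choice. So $F$ is nef, and is the class of a half-fibre.

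Let $\Delta\in R$, $k=F.\Delta$ and $f=\nu.F>0$. We must show that $\nu.\Delta\geq k-1$. This is clear for $k\leq1$, so let $k\geq2$. The class $k\nu-f\Delta$ is orthogonal to $F$. By the Hodge index theorem its square is at most $0$, that is,
\[ 2kf\,\nu.\Delta\geq k^2\nu^2-2f^2. \]
We know that $\nu^2>2f$ and $\nu^2\geq f^2$. If $f\leq k$, the first inequality gives $\nu.\Delta\geq k-f/k\geq k-1$. If $f>k$, the second gives $\nu.\Delta\geq f(k^2-2)/(2k)>(k^2-2)/2\geq k-1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By semicontinuity and the openness of stability, we may assume that $E$ is generic. The first assertion is then contained in Lemma \ref{stable}. Let $h(E)$ be the right side of (i). If $D\geq0$ and $(c-rD).H>0$, then $H^2(E(-D))=0$ by stability. Hence $h^0(E)\geq h(E)$.

We prove the following two statements together, for all generic $E$, by induction on $c.H$:
\begin{itemize}
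\item[(I)] $h^0(E)\leq h(E)$;
\item[(II)] if $c$ is $r$-quasi-nef, then $h^0(E)\leq\max\{0,\chi(E)\}$.
\end{itemize}
If $c.A\leq0$ for some ample $A$, then $H^0(E)=0$ by Lemma \ref{stable}, and both hold. This starts the induction. It also covers the case in which $c$ is negative on a nef curve. So we may assume that $c.H>0$, and that either $c$ is nef or $c.C<0$ for a $(-2)$-curve $C$.

\smallskip
\noindent\emph{Case 1: $c.C\leq-r$.} By Lemma \ref{stable}, $H^0(E|_C)=0$. So $h^0(E)=h^0(E(-C))\leq h(E(-C))\leq h(E)$. If $c$ is $r$-quasi-nef, then $c.C=-r$. In this case $c-rC=\tau_C(c)$ and $\chi(E(-C))=\chi(E)$, so (II) follows from \eqref{refl} and induction.

\smallskip
\noindent\emph{Case 2: $-r<c.C<0$.} The bundle $E'$ of Lemma \ref{modif} has smaller degree, and (II) again follows from \eqref{refl}. For (I) we may assume that $h^0(E)>0$. By induction and \eqref{pos}, there is $D\geq0$ with $h^0(E)\leq\chi(E'(-D))$ and $\tau_C(\nu)-D\in\C$. Then $\nu-\tau_C(D)\in\C$, and $\chi(E(-\tau_C(D)))=\chi(E'(-D))$ by \eqref{rr}.

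Write $\tau_C(D)=D_0+nC$, where $D_0\geq0$ does not contain $C$ and $n$ is an integer. If $n\geq0$ we are done. Suppose $n<0$. Since $(\nu-D_0).C<0$, the function $t\mapsto(\nu-D_0-tC)^2$ is increasing on $[n,0]$. Hence $\nu-D_0\in\C$ and $\chi(E(-D_0))\geq\chi(E(-\tau_C(D)))\geq h^0(E)$. This proves (I).

\smallskip
\noindent\emph{Case 3: $c$ is nef.} It suffices to show that $h^0(E)=\max\{0,\chi(E)\}$. By Lemma \ref{base} we may assume that $\chi(E)>\phi(c)$. Then $c^2>0$ by \eqref{pos}. Let $F$ be as in Lemma \ref{half}, and let $F'\sim F+K_X$ be the other half-fibre of $|2F|$. We have $\chi(E(-F))=\chi(E)-\phi(c)>0$ and $(c-rF).F>0$. So $c-rF\in\C$ by \eqref{pos}, and this class is $r$-quasi-nef by Lemma \ref{half}. By stability and by (II) for $E(-F)$ and $E(-F')$,
\[ H^1(E(-F))=H^1(E(-F'))=0. \]
Moreover $(c-2rF).(NF+H)>0$ for $N\gg0$, so $H^2(E(-F-F'))=0$ by $\mu_{NF+H}$-stability. As $F$ and $F'$ are disjoint, the sequence
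\[ 0\to E(-F-F')\to E(-F)\oplus E(-F')\to E\to0 \]
is exact. Therefore $H^1(E)=0$ and $h^0(E)=\chi(E)$.

\smallskip
\noindent This completes the induction and proves (i). If $c.H\geq0$, then $H^2(E)=0$ by stability. So (II) gives the sufficiency in (ii), and also (iii) for $c.H\geq0$. When $c.H<0$, (iii) follows by Serre duality.

For the necessity in (ii) we argue as in \cite{kl}. Let $H^1(E)=0$, so that $\chi(E)=h^0(E)\geq0$. Suppose that $\Delta>0$, $\Delta^2=-2$ and $c.\Delta<-r$. Then
\[ \chi(E(-\Delta))=\chi(E)-c.\Delta-r>h^0(E). \]
In particular $(c-r\Delta)^2>0$ by \eqref{pos}. Since $c\in\overline\C$ and $c.(c-r\Delta)>0$, we get $c-r\Delta\in\C$. This contradicts (i).
\end{proof}

\begin{proof}[Proof of Theorem B]
Write $Z_\alpha=Z_{0,H,\alpha}$ and $\sigma_\alpha=\sigma_{0,H,\alpha}$. For $w=(r',c',s')$ put $\lambda=c'.H/c.H$. Since $\chi(v)=0$,
\[ Z_\alpha(w)=\lambda Z_\alpha(v)\iff r'-\lambda r=\tfrac2{1+\alpha}\,\chi(w). \]
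So the condition on $w$ in the theorem says that $Z_\alpha(w)\in\RR_{>0}Z_\alpha(v)$ for some $\alpha>1$.

The genericity we require of $H$ is that no obstruction satisfies this with $\alpha=1$. Locally in $H$ only finitely many $w$ are concerned, by (F1), and each imposes a linear equation on $H$. If this equation were trivial, then $w=\lambda v+\chi(w)v(\O_X)$ and $\la v,w\ra=\lambda v^2>0$. So $w$ would be isotropic with $\lambda v^2=1$, and then $\chi(w)^2=1/v^2$, which is absurd. Thus we exclude only a locally finite union of hyperplanes. The last assertion of the theorem now follows from Lemma \ref{hole}, as $H^2(E)=0$ for all $E\in M_H(v)$.

Conversely, let $E\in M_H(v)$ have $H^0(E)=0$. We claim that $E$ is $\sigma_\alpha$-stable for all $\alpha>1$. If not, let $\alpha_1$ be the largest value at which stability fails. There is an exact sequence $0\to G\to E\to Q\to0$ of nonzero $\sigma_{\alpha_1}$-semistable objects of the same phase, which lies in $(0,1)$. The affine function
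\[ \alpha\mapsto\frac{\Re Z_\alpha(G)}{c_1(G).H}-\frac{\Re Z_\alpha(E)}{c.H} \]
vanishes at $\alpha_1$ and is positive for $\alpha>\alpha_1$. So it is negative at $\alpha=-1$, which means that $\chi(G)>0$. Comparing phases with $\O_X$ and $K_X$, we find that $G$ and $Q$ have hypercohomology only in degrees $0$ and $1$. Hence $0\neq H^0(G)\subset H^0(E)$. This contradiction proves the claim.

Suppose now that an obstruction $w$ has $Z_\alpha(w)=\lambda Z_\alpha(v)$ with $\alpha>1$ and $\lambda>0$. Recall that $\lambda<1$. If $w$ is exceptional or spherical, then (F3) and the closedness of semistability give a $\sigma_\alpha$-semistable object $S$ of class $w$ with the same phase as $E$. As $\chi(S,E)>0$, there is a nonzero map $S\to E$ or $E\to S\otimes K_X$. This is impossible, because $E$ is stable and $|Z_\alpha(S)|<|Z_\alpha(E)|$.

If $w$ is isotropic, then $r$ is odd by parity, so $E\not\cong E\otimes K_X$. Hence $\pi^*E$, which is polystable for the induced stability condition on $\widetilde X$, is simple and therefore stable. It remains stable at nearby general points of the wall defined by the integral isotropic class $\frac12\pi^*w$. But $\la\pi^*v,\frac12\pi^*w\ra=1$, and by \cite[Thm.~5.7]{bm} there are no stable objects of class $\pi^*v$ on such a wall. So no such $w$ exists, and the theorem is proved.
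\end{proof}

\begin{rem}\label{sharp}
The bound $(*)$ is optimal for every $r\geq2$ and on every Enriques surface. Let $F$ be a half-fibre and let $H$ be generic.

For $r\geq3$ take $v=(r,F,2-r)$. Then $\chi(v)=1$ and $v^2=r(r-2)$, which by parity is the largest value excluded by $(*)$. The space $M_H(v)$ is nonempty \cite{nu,yo}, and every $E$ in it has a nonzero section. So $h^0(E(2nF))\geq n+1$, while $\chi(E(2nF))=1$ and $c_1(E(2nF))$ is nef.

For $r=2$, let $E$ be the kernel of a general surjection $\O_X\oplus K_X\to\CC_p\oplus\CC_q$. These sheaves are Gieseker stable with $v^2=4$. They depend on $5=v^2+1$ parameters, so they are dense in a component. Here $\chi(E(2nF))=0$ and $h^0(E(2nF))\geq2n-1$.

In both cases the twists $E(2nF)$ with $n\geq1$ violate (i), (ii) and (iii).
\end{rem}

\begin{rem}
Our theorems leave open the cases $v^2\leq4$, and $4<v^2\leq r(r-2)$ with $\chi(v)\neq0$. We do not know whether a closed formula such as (i) exists there.
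\end{rem}

\noindent Recall that, for $H$ very ample, a bundle $E$ is \emph{Ulrich} if $E(-H)$ and $E(-2H)$ have no cohomology. Their Euler characteristics vanish exactly when $2c.H=3rH^2$ and $v^2=r^2+(c-rH)^2$. Applying Theorem A(ii) to $E(-H)$ and to $E^\vee(2H+K_X)$, we obtain

\begin{cor}\label{ulrich}
Let $H$ be a very ample divisor on an Enriques surface. Let $v=(r,c,s)$ satisfy $r\geq2$, $2c.H=3rH^2$ and $v^2-r^2=(c-rH)^2>0$. Then the general member of any irreducible component of $M_H(v)$ is an Ulrich bundle if and only if
\[ |(2c-3rH).\Delta|\leq r\,(H.\Delta+2) \]
for every $\Delta>0$ with $\Delta^2=-2$. On a surface without smooth rational curves this always holds.
\end{cor}

\begin{thebibliography}{CNY2}

\bibitem[Ba]{ba} A.~Bayer, \emph{Wall-crossing implies Brill-Noether: applications of stability conditions on surfaces}, Proc. Sympos. Pure Math. \textbf{97.1} (2018).

\bibitem[BM]{bm} A.~Bayer, E.~Macr\`i, \emph{MMP for moduli of sheaves on K3s via wall-crossing: nef and movable cones, Lagrangian fibrations}, Invent. Math. \textbf{198} (2014).

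\bibitem[BN]{bn} L.~Borisov, H.~Nuer, \emph{Ulrich bundles on Enriques surfaces}, Int. Math. Res. Not. (2018).

\bibitem[Br]{br} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008).

\bibitem[Ca]{ca} G.~Casnati, \emph{Special Ulrich bundles on non-special surfaces with $p_g=q=0$}, Internat. J. Math. \textbf{28} (2017).

\bibitem[CD]{cd} F.~Cossec, I.~Dolgachev, \emph{Enriques surfaces I}, Progr. Math. \textbf{76}, Birkh\"auser, 1989.

\bibitem[CH]{ch} I.~Coskun, J.~Huizenga, \emph{Weak Brill-Noether for rational surfaces}, Contemp. Math. \textbf{712} (2018).

\bibitem[CHN]{chn} I.~Coskun, J.~Huizenga, H.~Nuer, \emph{The Brill-Noether theory of the moduli spaces of sheaves on surfaces}, Contemp. Math. \textbf{803} (2024).

\bibitem[CNY1]{cny1} I.~Coskun, H.~Nuer, K.~Yoshioka, \emph{The cohomology of the general stable sheaf on a K3 surface}, Adv. Math. \textbf{426} (2023).

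\bibitem[CNY2]{cny2} I.~Coskun, H.~Nuer, K.~Yoshioka, \emph{Weak Brill-Noether on abelian surfaces}, Selecta Math. \textbf{31} (2025).

\bibitem[FPT]{fpt} E.~Fatighenti, F.~Papallo, F.~Tufo, \emph{Weak Brill-Noether bundles on nodal Enriques surfaces}, arXiv:2606.04885.

\bibitem[Fe]{fe} S.~Feyzbakhsh, \emph{Mukai's program (reconstructing a K3 surface from a curve) via wall-crossing}, J. Reine Angew. Math. \textbf{765} (2020).

\bibitem[GH]{gh} L.~G\"ottsche, A.~Hirschowitz, \emph{Weak Brill-Noether for vector bundles on the projective plane}, Lecture Notes in Pure and Appl. Math. \textbf{200}, Dekker, 1998.

\bibitem[Ka]{ka} V.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KL]{kl} A.~L.~Knutsen, A.~F.~Lopez, \emph{A sharp vanishing theorem for line bundles on K3 or Enriques surfaces}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem[Nu]{nu} H.~Nuer, \emph{Projectivity and birational geometry of Bridgeland moduli spaces on an Enriques surface}, Proc. Lond. Math. Soc. \textbf{113} (2016).

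\bibitem[NY]{ny} H.~Nuer, K.~Yoshioka, \emph{MMP via wall-crossing for moduli spaces of stable sheaves on an Enriques surface}, Adv. Math. \textbf{372} (2020).

\bibitem[ST]{st} P.~Seidel, R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001).

\bibitem[Yo]{yo} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on Enriques surfaces}, Kyoto J. Math. \textbf{58} (2018).

\end{thebibliography}

\end{document}
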